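\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{introproduct}{Theorem \ref{product}}
\newtheorem*{introtop}{Theorem \ref{qpoint}}
\newtheorem*{intronormal}{Corollary \ref{minimal}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\cf}{cf}

\title[Short proofs for cofinal types]{Short proofs for cofinal types\\ over measurable cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a direct proof of the theorem of Benhamou and Dobrinen that Fubini and cartesian products of $\kappa$-complete ultrafilters over a measurable cardinal $\kappa$ have the same cofinal type: the Fubini product is generated by the rectangles and one further set. We also give short proofs of their theorems on the maximum cofinal type, and prove their minimality conjectures for normal ultrafilters.
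\end{abstract}

\maketitle

\section{Introduction}

This article simplifies the central results of Benhamou and Dobrinen \cite{BD} on cofinal types of ultrafilters over a measurable cardinal.

A map between directed sets is \emph{unbounded} if it sends unbounded sets to unbounded sets. Following Tukey \cite{Tukey}, write $P\le_T Q$ if there is an unbounded map from $P$ to $Q$, and $P\equiv_T Q$ if there are such maps in both directions. The $\equiv_T$-classes are the \emph{cofinal types}, or \emph{Tukey types}. Filters are ordered by $\supseteq$ unless another order is named.

We take as the main theorem of \cite{BD} the formula
\[
U\cdot V\equiv_T U\times V
\]
for $\kappa$-complete ultrafilters over a measurable $\kappa$, which sets the theory apart from the one over $\omega$. Earlier work approaches the Fubini product $U\cdot V$ through an infinite cartesian power of $V$:
\begin{enumerate}
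\item Over $\omega$, Dobrinen and Todorcevic \cite{DT} proved $U\cdot V\le_T U\times\prod_{n<\omega}V$, and Milovich \cite{Mil12} proved the reverse reduction. By \cite{DT}, the displayed formula holds for rapid $p$-points and consistently fails for others.
\item The proof in \cite{BD} has four steps. The first extends the Dobrinen--Todorcevic reduction to $\kappa$. The second shows that $V$ is closed under a modified diagonal intersection. The third controls the error of that intersection by a fixed sequence of null sets. The fourth uses these sets to show that the operation is an unbounded map from $\prod_{\alpha<\kappa}V$ to $V$.
\item The later method of pseudo-intersections modulo an ideal \cite{BD2,Bcomm} also works by estimating the infinite power.
\end{enumerate}
Our proof uses neither the infinite power nor diagonal intersections.

\subsection{The Galvin property}

The other principal theme of \cite{BD} is the maximum cofinal type. Write $B\subseteq^*A$ if $B\setminus A$ is bounded in $\kappa$.

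\begin{definition}
Let $U$ be a filter over $\kappa$. Then $\Gal(U,\lambda,\theta)$ says that for every sequence $\langle A_i\mid i<\theta\rangle$ in $U$, some $B\in U$ satisfies $B\subseteq A_i$ for at least $\lambda$ indices $i$. Replacing $\subseteq$ by $\subseteq^*$ defines $\Gal^*(U,\lambda,\theta)$.
\end{definition}

Galvin's theorem \cite{BHM} states that $\Gal(U,\kappa,\kappa^+)$ holds for every normal filter $U$ over an uncountable $\kappa=\kappa^{<\kappa}$. A $\kappa$-complete ultrafilter over $\kappa$ is \emph{Tukey-top} if it is Tukey equivalent to $([2^\kappa]^{<\kappa},\subseteq)$. It is shown in \cite{BD} that this amounts to $\neg\Gal(U,\kappa,2^\kappa)$, and that a $\kappa$-compact cardinal carries a Tukey-top $q$-point. Their construction, building on \cite{Bsat}, uses $\Diamond(\kappa)$ and Hayut's normal independent families. Benhamou, Moore, and Serafin \cite{BMS} have since constructed ultrafilters of maximum type extending the club filter without diamond, using stationarily independent families.

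\subsection{Main results}

We prove the product formula by writing down a base.

\begin{introproduct}
Let $\kappa$ be an uncountable cardinal, $U$ a filter over $\kappa$, and $V$ a $\kappa$-complete ultrafilter over any set. There is $D\in U\cdot V$ such that the sets $(A\times B)\cap D$, for $A\in U$ and $B\in V$, form a base for $U\cdot V$. Hence $U\cdot V\equiv_T U\times V$.
\end{introproduct}

The one ingredient we keep from \cite{BD} is the classical device, going back to Scott, of a function which is least modulo $V$. The set $D$ is the region under its graph, and the sections of $D$ are the complements of the null sets used in \cite{BD}. A single application of leastness replaces the four steps above. The description of $U\cdot V$ is akin to Puritz's characterization of tensor products over $\omega$ \cite{Puritz}.

Section \ref{sec:top} treats the maximum type. The Galvin criterion is essentially due to Tukey \cite{Tukey} and Isbell \cite{Isbell}, and its proof in \cite{BD} is already short. The only saving in Theorem \ref{criterion} is that one argument covers both $\supseteq$ and $\supseteq^*$. The two existence theorems of \cite{BD} are then proved together, with Fodor's lemma in place of diamond and normal independent families.

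\begin{introtop}
If $\kappa$ is $\kappa$-compact, then some $\kappa$-complete $q$-point over $\kappa$ is Tukey-top under both $\supseteq$ and $\supseteq^*$.
\end{introtop}

To separate products of normal ultrafilters, \cite{BD} uses the Mitchell order, free set theorems, or two conjectures, called the general minimality conjecture and the minimality conjecture. In Section \ref{sec:normal} we prove both conjectures. We know of no earlier proof.

\begin{intronormal}
A normal ultrafilter over $\kappa$ which is Tukey below a finite product of normal ultrafilters over $\kappa$ is one of the factors. Normal ultrafilters are Tukey minimal among the nonprincipal $\kappa$-complete ultrafilters over $\kappa$.
\end{intronormal}

Section \ref{sec:models} recovers the theorems of \cite{BD} on $L[U]$ and on chains of type $\omega+1$. Their final classification theorem is obtained only under an explicit structural hypothesis; see Remark \ref{UA}.

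\section{Definitions and basic facts}

Filters are proper. Directed sets may be preorders, and their cartesian products are ordered coordinatewise. A normal filter over $\kappa$ is $\kappa$-complete, contains the cobounded sets, and is closed under diagonal intersections. For filters $U$ over $\kappa$ and $V$ over $Y$, put
\[
U\cdot V=\{X\subseteq\kappa\times Y\mid\{\alpha\mid X_\alpha\in V\}\in U\},
\qquad X_\alpha=\{y\mid(\alpha,y)\in X\}.
\]
The $n$-th Fubini power of $U$ is denoted $U^n$. The next fact is standard; compare \cite[Fact 6]{DT}.

\begin{fact}\label{monotone}
If there is a monotone map $f:Q\to P$ with cofinal range, then $P\le_T Q$. The converse holds when $P$ and $Q$ are filters.
\end{fact}

\begin{proof}
Choose $g(p)\in Q$ with $p\le f(g(p))$. If $q$ bounds $g[S]$, then $f(q)$ bounds $S$, so $g$ is unbounded. Conversely, given an unbounded map $g:P\to Q$ of filters, let $f(A)=\bigcap\{B\in P\mid A\subseteq g(B)\}$. The family being intersected has bounded image, so it is bounded and $f(A)\in P$. The map $f$ is monotone and $f(g(B))\subseteq B$.
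\end{proof}

In particular, if $p$ is a Rudin-Keisler projection of $V$ onto $W$, then $A\mapsto p[A]$ shows that $W\le_T V$.

\section{The Galvin property and Tukey-top ultrafilters}\label{sec:top}

\begin{theorem}\label{criterion}
Let $\kappa,\lambda,\theta$ be infinite cardinals and $U$ a $\lambda$-complete filter over $\kappa$.
\begin{enumerate}
\item $[\theta]^{<\lambda}\le_T(U,\supseteq)$ if and only if $\neg\Gal(U,\lambda,\theta)$.
\item $[2^\kappa]^{<\lambda}\equiv_T(U,\supseteq)$ if and only if $\neg\Gal(U,\lambda,2^\kappa)$.
\end{enumerate}
The same holds with $\supseteq^*$ and $\Gal^*$.
\end{theorem}

\begin{proof}
Let $\le$ be either order on $U$. Subsets of $U$ of size less than $\lambda$ are bounded. A sequence $\langle A_i\mid i<\theta\rangle$ refutes the corresponding Galvin property exactly when the monotone map
\[
B\mapsto\{i<\theta\mid A_i\le B\}
\]
sends $U$ into $[\theta]^{<\lambda}$. In that case its range is cofinal, so $[\theta]^{<\lambda}\le_T U$. Conversely, if $g:[\theta]^{<\lambda}\to U$ is unbounded, then $A_i=g(\{i\})$ is such a sequence, since any $\lambda$ singletons form an unbounded set. For (2), note that $A\mapsto\{A\}$ is always an unbounded map from $U$ to $[P(\kappa)]^{<\lambda}$.
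\end{proof}

A regular uncountable $\kappa$ is \emph{$\kappa$-compact} if each $\kappa$-complete filter over $\kappa$ extends to a $\kappa$-complete ultrafilter. Such a cardinal is measurable, hence inaccessible. An ultrafilter $W$ over $\kappa$ is a \emph{$q$-point} if every function defined on a set in $W$ and having bounded fibers is injective on a set in $W$.

We pull back the filter of Isbell \cite{Isbell} and Juh\'asz \cite{Juhasz}, built from Hausdorff's independent family, along a function with stationary fibers. The resulting family is stationarily independent, so this step is close to \cite{BMS}. Choosing the function regressive gives the conclusion for $\supseteq^*$, whose analogue over $\omega$ is due to Milovich \cite{Mil08}.

\begin{theorem}\label{qpoint}
If $\kappa$ is $\kappa$-compact, then there is a $\kappa$-complete $q$-point $W$ over $\kappa$ which contains every club and satisfies $\neg\Gal^*(W,\kappa,2^\kappa)$. Thus $W$ is Tukey-top under both $\supseteq$ and $\supseteq^*$.
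\end{theorem}

\begin{proof}
Define $h:\kappa\to\kappa$ by $h(\alpha)=\xi$ if $\cf(\alpha)=\aleph_{\xi+1}$, and $h(\alpha)=0$ if there is no such $\xi$. Then $h(\alpha)<\alpha$ for $\alpha>0$, and every fiber of $h$ is stationary. List all pairs $(\gamma,a)$ with $\gamma<\kappa$ and $a\subseteq P(\gamma)$ as $\langle(\gamma_\xi,a_\xi)\mid\xi<\kappa\rangle$. For $X\subseteq\kappa$ and $I\in[P(\kappa)]^\kappa$, put
\[
A_X=\{\alpha<\kappa\mid X\cap\gamma_{h(\alpha)}\in a_{h(\alpha)}\},
\qquad
E_I=\kappa\setminus\bigcap_{X\in I}A_X.
\]
Each of these sets is a union of fibers of $h$.

Consider fewer than $\kappa$ of them, say $A_X$ for $X\in J$ and $E_{I_\nu}$ for $\nu<\rho$. Pick $X_\nu\in I_\nu\setminus J$, and take $\gamma<\kappa$ such that $X\mapsto X\cap\gamma$ is injective on $J\cup\{X_\nu\mid\nu<\rho\}$. If $\xi$ is the index of $(\gamma,\{X\cap\gamma\mid X\in J\})$, then all the given sets contain the stationary set $h^{-1}\{\xi\}$. So the clubs, the $A_X$, and the $E_I$ generate a proper $\kappa$-complete filter. Extend it to a $\kappa$-complete ultrafilter $W$.

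Suppose that $B\in W$, $|I|=\kappa$, and $B\subseteq^*A_X$ for all $X\in I$. The set $B\cap E_I\in W$ is stationary, so by Fodor's lemma it meets some fiber $F$ of $h$ in an unbounded set. Each $A_X$ with $X\in I$ then meets $F$, and therefore contains $F$. This contradicts $F\cap E_I\ne\emptyset$. Hence $\Gal^*(W,\kappa,2^\kappa)$ fails, and so does $\Gal(W,\kappa,2^\kappa)$. Theorem \ref{criterion} applies to both.

Finally, let $f$ be a function on $B\in W$ with bounded fibers. Let $C$ be the club of ordinals closed under $\alpha\mapsto\sup f^{-1}\{f(\alpha)\}$, where $\alpha\in B$. Then $f$ is injective on $B\cap C\in W$, so $W$ is a $q$-point.
\end{proof}

\section{On the Tukey class of Fubini products}

Only the first half of Fact \ref{monotone} is used in this section.

\begin{theorem}\label{product}
Let $\kappa$ be an uncountable cardinal, $U$ a filter over $\kappa$, and $V$ a $\kappa$-complete ultrafilter over a set $Y$. There is $D\in U\cdot V$ such that the sets $(A\times B)\cap D$, for $A\in U$ and $B\in V$, form a base for $U\cdot V$. Hence $U\cdot V\equiv_T U\times V$.
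\end{theorem}

\begin{proof}
Call $h:Y\to\kappa+1$ \emph{large} if $\{y\mid\alpha<h(y)\}\in V$ for every $\alpha<\kappa$. The constant function $\kappa$ is large. Since $V$ is a countably complete ultrafilter, ordinal-valued functions are well-ordered modulo $V$. Let $\pi$ be a least large function, and put
\[
D=\{(\alpha,y)\mid\alpha<\pi(y)\}\in U\cdot V.
\]

Given $X\in U\cdot V$, let $A=\{\alpha\mid X_\alpha\in V\}\in U$. Let $h(y)$ be the first $\alpha\in A$ with $(\alpha,y)\notin X$, or $\kappa$ if there is none. By $\kappa$-completeness,
\[
\{y\mid\alpha<h(y)\}=\bigcap\{X_\gamma\mid\gamma\in A,\ \gamma\le\alpha\}\in V
\qquad(\alpha<\kappa).
\]
So $h$ is large, and $B=\{y\mid\pi(y)\le h(y)\}\in V$. If $(\alpha,y)\in(A\times B)\cap D$, then $\alpha\in A$ and $\alpha<h(y)$, whence $(\alpha,y)\in X$.

Thus the monotone map $(A,B)\mapsto(A\times B)\cap D$ has cofinal range in $U\cdot V$. In the other direction, sending a set to its two projections is a monotone map from $U\cdot V$ onto $U\times V$.
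\end{proof}

Uncountability of $\kappa$ was needed only for the existence of $\pi$.

\begin{corollary}\label{powers}
If $U,U_1,\dots,U_n$ are $\kappa$-complete ultrafilters over a measurable cardinal $\kappa$, where $n\ge1$, then
\[
U_1\cdot\ldots\cdot U_n\equiv_T U_1\times\dots\times U_n
\qquad\text{and}\qquad U^n\equiv_T U.
\]
\end{corollary}

\begin{proof}
Each partial Fubini product is a filter over a set of size $\kappa$, so the first formula follows from Theorem \ref{product} by induction. The second follows because the diagonal is cofinal in $U\times\dots\times U$.
\end{proof}

\section{Minimality of normal ultrafilters}\label{sec:normal}

Let $\kappa$ be measurable. If $W$ is a normal ultrafilter over $\kappa$, with ultrapower $M$ and embedding $j$, then $M$ contains every subset of $V_\kappa$, and $W\notin M$. Also, for $A\subseteq\kappa$ we have $j(A)\cap\kappa=A$, and $A\in W$ if and only if $\kappa\in j(A)$. See \cite[Chapter 17]{Jech}.

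The first half of the next proof is the continuity argument of \cite[Theorem 20]{DT}, carried to measurable cardinals in \cite{BD}. Benhamou \cite{Bcoh} observed that for distinct normal ultrafilters it makes ``$\beta\in f(A)$'' depend only on $A\cap\beta$, and suggested using such properties to prove minimality. In \cite{BD}, the contradiction $W\in M$ is reached when the domain of $f$ belongs to $M$. The new point is that $M$ does not need to know the domain.

\begin{theorem}\label{normal}
Let $H$ be a normal filter and $W$ a normal ultrafilter over $\kappa$. If $W\le_T H$, then $H\subseteq W$.
\end{theorem}

\begin{proof}
Let $f:H\to W$ be monotone with cofinal range, and suppose that $Z\in H\setminus W$. Let $R$ be the set of pairs $(a,\beta)$ with $a\subseteq\beta<\kappa$ such that $a\subseteq Y$ and $\beta\notin f(Y)$ for some $Y\in H$. Choose a witness $Y_{a,\beta}$ for each pair in $R$. Since $\kappa$ is inaccessible and $H$ is normal,
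\[
X=\{\nu\in Z\mid\nu\in Y_{a,\beta}\text{ for all }(a,\beta)\in R\text{ with }\beta<\nu\}\in H.
\]
For an arbitrary $A\subseteq\kappa$, define
\[
\varphi(A)=\{\beta\in\kappa\setminus Z\mid(A\cap\beta,\beta)\notin R\}.
\]

We claim that $\varphi(A)=f(A)\setminus Z$ whenever $A\in H$ and $A\subseteq X$. Fix $\beta\notin Z$. If $\beta\notin f(A)$, then $A$ witnesses $(A\cap\beta,\beta)\in R$. Conversely, if $(A\cap\beta,\beta)\in R$, then $A\subseteq Y_{A\cap\beta,\beta}$: this holds below $\beta$ by the choice of the witness, above $\beta$ because $A\subseteq X$, and at $\beta$ because $\beta\notin A$. By monotonicity $\beta\notin f(A)$, proving the claim.

As $\kappa\setminus Z\in W$, it follows that those values of $\varphi$ which lie in $W$ form a base for $W$. Let $j$ be the embedding into the ultrapower $M$ by $W$. For every $A\subseteq\kappa$,
\[
\varphi(A)\in W\iff\kappa\in j(\varphi(A))\iff(A,\kappa)\notin j(R).
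\]
Therefore
\[
W=\{B\subseteq\kappa\mid\varphi(A)\subseteq B\text{ for some }A\subseteq\kappa\text{ with }(A,\kappa)\notin j(R)\}.
\]
The parameters $P(\kappa)$, $Z$, $R$, and $j(R)$ all belong to $M$. So $W\in M$, a contradiction.
\end{proof}

\begin{corollary}\label{minimal}
Let $U,W,U_1,\dots,U_n$ be normal ultrafilters over $\kappa$.
\begin{enumerate}
\item If $W\le_T U_1\times\dots\times U_n$, then $W=U_i$ for some $i$.
\item If $V\le_T U$ is a nonprincipal $\kappa$-complete ultrafilter over $\kappa$, then $U\le_{RK}V$, and so $V\equiv_T U$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), assume the $U_i$ are distinct and choose pairwise disjoint $Z_i\in U_i$. The filter $H=\bigcap_iU_i$ is normal. The map $A\mapsto(A\cap Z_1,\dots,A\cap Z_n)$ from $H$ to the product is monotone. Its range is cofinal, since it sends $\bigcup_i(B_i\cap Z_i)$ above $(B_1,\dots,B_n)$. Thus $H\subseteq W$ by Theorem \ref{normal}. If there were $B_i\in U_i\setminus W$ for each $i$, their union would lie in $H\setminus W$.

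For (2), $V$ projects onto a normal ultrafilter by its least nonconstant function. That ultrafilter is Tukey below $U$, so it equals $U$ by (1).
\end{proof}

\section{The Tukey order in some models}\label{sec:models}

\begin{corollary}
In $L[U]$, where $U$ is the normal ultrafilter over $\kappa$, the nonprincipal $\sigma$-complete ultrafilters over $\kappa$ all have the same Tukey type. They fall into $\omega$ Rudin-Keisler classes, and none is Tukey-top.
\end{corollary}

\begin{proof}
By Kunen \cite{Kunen}, each is isomorphic to exactly one $U^n$ with $1\le n<\omega$. Apply Corollary \ref{powers}, Galvin's theorem, and Theorem \ref{criterion}.
\end{proof}

\begin{corollary}\label{embedding}
Let $N$ be the set of normal ultrafilters over a measurable $\kappa$. Then $([N]^{<\omega},\subseteq)$ embeds into the Tukey types of $\kappa$-complete ultrafilters over $\kappa$. The embedding is onto if every nonprincipal $\kappa$-complete ultrafilter over $\kappa$ is isomorphic to a finite Fubini product of members of $N$.
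\end{corollary}

\begin{proof}
Send a nonempty set to the type of the Fubini product of its members, and $\emptyset$ to the principal type. By Corollary \ref{powers}, the type of a product depends only on its set of factors and increases with that set. By Corollary \ref{minimal}(1), a reduction between two products implies inclusion of their sets of factors.
\end{proof}

\begin{remark}\label{UA}
Under the Ultrapower Axiom, $N$ is well-ordered by the Mitchell order in type $o(\kappa)$. The last theorem of \cite{BD} asserts the resulting classification by $[o(\kappa)]^{<\omega}$, assuming that axiom, $o(\kappa)<2^{2^\kappa}$, and the general minimality conjecture. Its proof quotes the hypothesis in the last sentence of Corollary \ref{embedding}.

We keep that hypothesis explicit because it fails when $\kappa$ is a limit of measurable cardinals. In that case let $U\in N$, and let $D_\alpha$ be a normal ultrafilter over the least measurable above $\alpha$. The first coordinate is a least nonconstant function for the $U$-sum of the $D_\alpha$. It has fibers of size less than $\kappa$ and is injective on no set in the sum. So the sum is a $\kappa$-complete $p$-point which is not isomorphic to a normal ultrafilter, whereas a product of two or more members of $N$ is never a $p$-point.
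\end{remark}

For chains we use, as does \cite{BD}, a theorem of Benhamou and Gitik \cite[Theorem 2.6]{BG}. It states that if \textsf{GCH} holds and $\kappa$ is measurable, then the Easton support iteration of $\Add(\alpha,\alpha^+)$ at the inaccessibles $\alpha\le\kappa$ adds a $\kappa$-complete ultrafilter $W$ over $\kappa$ with $\neg\Gal(W,\kappa,\kappa^+)$. This iteration preserves \textsf{GCH}.

\begin{corollary}
If \textsf{GCH} holds and $\kappa$ is measurable, then some generic extension satisfies \textsf{GCH} and has a Tukey chain of $\kappa$-complete ultrafilters over $\kappa$ of order type $\omega+1$.
\end{corollary}

\begin{proof}
Work in the extension $V[G][g]$ just described, where $g:\kappa^+\times\kappa\to2$ is added at the last stage. We produce normal ultrafilters in the manner of Kunen and Paris \cite{KP}. Take a normal ultrapower embedding $j:V[G][g]\to M[j(G)][j(g)]$. For $n<\omega$, alter $j(g)$ on $\omega\times\{\kappa\}$ so that it takes the value $1$ there only at $(n,\kappa)$. The alteration is an automorphism of the forcing in $M[j(G)]$, so the result is generic. It still extends $j(p)$ for each condition $p\subseteq g$, since the domain of $j(p)$ lies in $j(\kappa^+)\times\kappa$.

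We thus obtain a lift $j_n$ of $j\upharpoonright V[G]$ to $V[G][g]$. The normal ultrafilter $U_n=\{A\subseteq\kappa\mid\kappa\in j_n(A)\}$ contains $\{\alpha\mid g(m,\alpha)=1\}$, for $m<\omega$, exactly when $m=n$. So the $U_n$ are distinct, and $U_0<_T U_0\cdot U_1<_T\cdots$ by Corollary \ref{embedding}. By Theorem \ref{criterion}, $W$ lies above all these products, and hence strictly above each.
\end{proof}

\section{An open problem}

Corollary \ref{minimal} determines the Tukey types below a normal ultrafilter, but it does not settle the following question from \cite{BD} about Rudin-Keisler types.

\begin{question}
Let $U$ be a normal ultrafilter over $\kappa$. Must every nonprincipal $\kappa$-complete ultrafilter over $\kappa$ which is Tukey equivalent to $U$ be isomorphic to a finite power of $U$?
\end{question}

\end{document}
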